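\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\conv}{conv}

\title{Enclosing Depth from a Sample of Constant Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schnider proved that every central depth measure approximates Tukey depth up to constants depending only on the dimension, by comparing both with enclosing depth. We give a short proof of this theorem from Carath\'eodory's theorem and Jensen's inequality. It needs no same-type lemma, no regularity lemma, no topology and no induction on the dimension. The large enclosing sets are read off from a random sample of $2d(d+1)$ simplices. We also lower the additive error in the theorem from $d+1$ to $d/(d+1)$. One optional further step gives the factor $2^{-O(d^2\log d)}$.
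\end{abstract}

\section{Introduction}

A depth measure assigns to a finite set $S\subset\R^d$ and a point $q\in\R^d$ a number $\varrho(S,q)\geq 0$ that says how central $q$ is among the points of $S$. The deepest points then play the role of a median. On the line there is one obvious way to do this. In higher dimensions there are many, and one would like to know how far they can disagree. Schnider \cite{Schnider} answered this for a large class of measures by means of the following two.

\begin{definition}
The \emph{Tukey depth} $\TD(S,q)$ is the smallest value of $|S\cap H|$ over all closed halfspaces $H$ that contain $q$.
\end{definition}

A \emph{transversal} of sets $A_0,\ldots,A_d$ is an element of $A_0\times\cdots\times A_d$.

\begin{definition}
The \emph{enclosing depth} $\ED(S,q)$ is the largest $k$ for which $S$ has pairwise disjoint subsets $S_0,\ldots,S_d$ of size $k$ such that $q$ lies in the convex hull of each of their transversals.
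\end{definition}

Schnider's theorem says that a measure obeying four natural axioms lies between $\ED-(d+1)$ and $\TD$, and that $\ED\geq c(d)\cdot\TD$. We state it precisely as Theorem~\ref{thm:main}. (The same paper has an independent part on Kalai's cascade conjecture, which we do not discuss.)

The difficult inequality is $\ED\geq c(d)\cdot\TD$, and two kinds of proof are known. The first is an induction on the dimension that applies the same-type lemma of B\'ar\'any and Valtr \cite{BV} along the way. Fabila-Monroy and Huemer \cite{FH} carry it out with centerpoints and central projections. Schnider uses center transversals and a positive fraction Radon theorem, and obtains $c(d)=2^{-O(d^5\log d)}$.

The second kind starts from the many simplices that contain $q$ and extracts a complete $(d+1)$-partite family of linear size. Pach \cite{Pach}, and more economically Karasev, Kyn\v{c}l, Pat\'ak, Pat\'akov\'a and Tancer \cite{KKPPT}, do the extraction with a weak hypergraph regularity lemma and ham-sandwich cuts. Fox, Pach and Suk \cite[Corollary~1.2]{FPS} do it with cuttings. Their result leads to $c(d)=2^{-O(d^2\log d)}$, the best value we know of. A recent argument of Fabila-Monroy, Hahn and Lea\~nos \cite{FHL} rests on the second selection lemma.

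Our proof is of the second kind, but it extracts only a complete family of \emph{constant} size, which Jensen's inequality provides in any dense hypergraph. Such a family determines $d+1$ cones, all of whose transversals contain $q$ in their convex hull. The cones depend on at most $d(d+1)$ of the sampled points, yet they contain all of them. By symmetry they are then likely to contain fresh random points, so they are large.

The ingredients are classical, and we credit each where it is used. What we believe to be new is the use of this leave-one-out argument in place of the partitioning tools above.

\subsection*{Structure of the paper}
In Section~\ref{sec:central} we state the theorem, prove two facts about enclosing sets, and compare central depth measures with enclosing depth. Section~\ref{sec:sampling} contains the sampling argument and completes the proof. The constant found there is doubly exponentially small. Section~\ref{sec:constant}, which is not needed for the theorem, raises it to $2^{-O(d^2\log d)}$.

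\section{Central depth measures}
\label{sec:central}

Following \cite{Schnider}, a depth measure $\varrho$ is \emph{central} if, for all finite $S\subset\R^d$ and all $p,q\in\R^d$,
\begin{enumerate}
\item[(i)] $|\varrho(S\cup\{p\},q)-\varrho(S,q)|\leq 1$ (sensitivity),
\item[(ii)] $\varrho(S,q)=0$ if $q\notin\conv(S)$ (locality),
\item[(iii)] $\varrho(S,x)\geq |S|/(d+1)$ for some $x\in\R^d$ (centrality),
\item[(iv)] $\varrho(S\cup\{p\},q)\geq\varrho(S,q)$ (monotonicity).
\end{enumerate}
In \cite{Schnider}, $\varrho$ must also be \emph{combinatorial}, that is, depend only on the order type of $S\cup\{q\}$. Our proof of the theorem does not need this.

The point $q$ is in \emph{general position} with respect to $S$ if it is not in the affine hull of $d$ or fewer points of $S$.\footnote{For $|S|\geq d$ this is the condition of \cite{Schnider}, that no hyperplane contains $q$ and $d$ points of $S$. For smaller sets it excludes cases such as $S=\{q\}$, where $\TD=1$ and $\ED=0$.}

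\begin{theorem}
\label{thm:main}
For every $d\geq1$ there is a constant $c=c(d)>0$ with the following property. If $\varrho$ is a central depth measure in $\R^d$ and $q$ is in general position with respect to a finite set $S$, then
\[
\TD(S,q)\;\geq\;\varrho(S,q)\;\geq\;\ED(S,q)-\frac{d}{d+1}\;\geq\;c\cdot\TD(S,q)-\frac{d}{d+1}.
\]
\end{theorem}

Schnider's statement is the same with $d+1$ in place of $d/(d+1)$. The three inequalities are Observation~\ref{obs:upper}, Lemma~\ref{lem:middle} and Theorem~\ref{thm:ED}. For the first we repeat his argument.

\begin{observation}
\label{obs:upper}
If $\varrho$ is central, then $\varrho(S,q)\leq\TD(S,q)$ for all $S$ and $q$.
\end{observation}

\begin{proof}
Delete the $\TD(S,q)$ points of $S$ in an optimal halfspace. By locality the depth of $q$ is now $0$, and by sensitivity each deletion lowered it by at most $1$.
\end{proof}

From now on $q$ is the origin. Call a tuple $(x_0,\ldots,x_d)$ \emph{good} if $0$ is in the interior of its convex hull. Let $C_j$ denote the closed convex cone generated by the $x_l$ with $l\neq j$. For a good tuple these are the cones over the facets of a simplex, so they cover $\R^d$. Moreover, for any tuple and any $i$,
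\begin{equation}
\label{eq:good}
(x_0,\ldots,x_d)\text{ is good}\iff -x_i\in\operatorname{int}C_i,
\end{equation}
because both sides say that the points span $\R^d$ and have a linear dependence with positive coefficients. In particular, once $d$ entries are fixed, the values of the remaining entry that make the tuple good form either the empty set or an intersection of $d$ open halfspaces.

Non-empty sets $A_0,\ldots,A_d$ \emph{strictly enclose} $0$ if all their transversals are good. Such sets are pairwise disjoint, since a good tuple has distinct entries. If $0$ is in general position with respect to $S$, then a tuple in $S^{d+1}$ is good as soon as its convex hull contains $0$.

For a finite non-empty set $A$, let $z(A)$ be the point of $\conv(A)$ nearest to $0$.

\begin{observation}
\label{obs:nearest}
If $z=z(A)\neq0$, then $\langle z,a\rangle>0$ for all $a\in A$, and $z\in\conv(B)$ for some $B\subseteq A$ with $|B|\leq d$. Hence $z(A')=z$ whenever $B\subseteq A'\subseteq A$.
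\end{observation}

\begin{proof}
Moving from $z$ towards $a$ does not decrease the norm, so $\langle z,a\rangle\geq\|z\|^2$. Thus $z$ is a convex combination of those points of $A$ that lie in the hyperplane $\langle z,\cdot\rangle=\|z\|^2$. Apply Carath\'eodory's theorem in this hyperplane.
\end{proof}

The next two lemmas show that $d+1$ vectors certify strict enclosure. They are versions, with all hyperplanes through the origin, of the description by ``corner regions'' in \cite{KKPPT}. A form of the first also appears in \cite{Schnider}. Given vectors $z_0,\ldots,z_d$, their \emph{corners} are the cones
\[
K_i=\{x\in\R^d:\langle z_j,x\rangle>0\text{ for all }j\neq i\},\qquad i=0,\ldots,d.
\]

\begin{lemma}
\label{lem:normals}
Let the finite sets $A_0,\ldots,A_d$ strictly enclose $0$, and put $z_j=z\bigl(\bigcup_{i\neq j}A_i\bigr)$. Then the corners of $z_0,\ldots,z_d$ satisfy $A_i\subseteq K_i$ for all $i$.
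\end{lemma}

\begin{proof}
By \eqref{eq:good}, being good is a convex condition on each entry separately. Passing to convex hulls one set at a time, we see that $\conv(A_0),\ldots,\conv(A_d)$ strictly enclose $0$. The point $z_j$ is a convex combination of points $u_i\in\conv(A_i)$, $i\neq j$. So it lies on a facet of a simplex with $0$ in its interior, and $z_j\neq0$. Now apply Observation~\ref{obs:nearest}.
\end{proof}

\begin{lemma}
\label{lem:corners}
If the corners of some vectors $z_0,\ldots,z_d$ have one good transversal, then they strictly enclose $0$.
\end{lemma}

\begin{proof}
It suffices to show that a good transversal $(x_0,\ldots,x_d)$ stays good when one entry $x_i$ is replaced by any $y\in K_i$. For $j\neq i$, the function $\langle z_j,\cdot\rangle$ is non-negative on $C_j$ and negative at $-y$, so $-y\notin C_j$. The closed cones $C_0,\ldots,C_d$ cover $\R^d$. Hence $-y\in\operatorname{int}C_i$, and \eqref{eq:good} applies.
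\end{proof}

We can now prove the second inequality. Schnider forces the deep point of axiom (iii) to be close to $q$ by adding $d+1$ suitably placed points. It is enough to add $q$ itself.

\begin{lemma}
\label{lem:middle}
If $\varrho$ is central and $0$ is in general position with respect to $S$, then $\varrho(S,0)\geq\ED(S,0)-\frac{d}{d+1}$.
\end{lemma}

\begin{proof}
We may assume that $k=\ED(S,0)\geq1$. Let $A_0,\ldots,A_d$ witness this depth, let $A$ be their union, and let $z_0,\ldots,z_d$ be as in Lemma~\ref{lem:normals}. Put $P=A\cup\{0\}$, so that $|P|=(d+1)k+1$.

Let $x\neq0$. Then $-x$ lies in one of the cones $C_j$ of a fixed transversal, which gives $\langle z_j,x\rangle<0$. The halfspace $\{y:\langle z_j,y\rangle\leq\langle z_j,x\rangle\}$ contains $x$ and no point of $P\setminus A_j$. By Observation~\ref{obs:upper}, $\varrho(P,x)\leq k$.

Centrality provides a point of depth at least $k+\frac1{d+1}$ in $P$, and this point can only be $0$. By monotonicity and sensitivity, $\varrho(S,0)\geq\varrho(A,0)\geq\varrho(P,0)-1\geq k-\frac{d}{d+1}$.
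\end{proof}

\paragraph{Remark.}
The same argument covers the combinatorial \emph{$\alpha$-central} measures of \cite{Schnider}, for which (iii) only promises depth $\alpha|S|$, where $0<\alpha\leq\frac1{d+1}$. Take an open ball $U$ around $0$ that meets no hyperplane spanned by $A$. By compactness and homogeneity there is a $\delta>0$ with $\min_j\langle z_j,x\rangle\leq-\delta$ for all $x\notin U$. Form $P$ by adding to $A$ any $m=\lfloor(1/\alpha-d-1)k\rfloor+1$ new points at which every $\langle z_j,\cdot\rangle$ exceeds $-\delta$. As above, points outside $U$ have depth at most $k<\alpha|P|$, so $\varrho(P,x)>k$ for some $x\in U$. Since $\varrho$ is combinatorial, $\varrho(S,0)\geq\varrho(A,0)=\varrho(A,x)>k-m\geq(d+2-1/\alpha)k-1$.

\section{A lower bound by sampling}
\label{sec:sampling}

It remains to prove the third inequality. For the rest of the paper, let
\[
p=(d+1)^{-(d+1)}\qquad\text{and}\qquad t=2d(d+1).
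\]

\begin{theorem}
\label{thm:ED}
If $0$ is in general position with respect to $S$, then $\ED(S,0)\geq c\cdot\TD(S,0)$, where $c=\frac12\,p^{\,t^{d+1}}$.
\end{theorem}

We first need many good tuples. The argument is B\'ar\'any's \cite{Barany}, and we include his proof of the colorful Carath\'eodory theorem.

\begin{lemma}
\label{lem:many}
Let $0$ be in general position with respect to $S$, with $\TD(S,0)\geq1$. Then there is a set $X\subseteq S$ with $|X|\geq\TD(S,0)$ such that at least $p|X|^{d+1}$ tuples in $X^{d+1}$ are good.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint $(d+1)$-subsets of $S$ whose convex hulls contain $0$. Let $m$ be their number and $X$ their union. By Carath\'eodory's theorem and general position, $0\notin\conv(S\setminus X)$. So some closed halfspace contains $0$ and misses $S\setminus X$, and $|X|\geq\TD(S,0)$.

Let $\Delta_0,\ldots,\Delta_d$ be any sequence of members of the family, with repetitions allowed. Choose a transversal $T$ for which $z=z(T)$ has the smallest norm, and suppose that $z\neq0$. By Observation~\ref{obs:nearest}, $z$ stays in the convex hull when some entry of $T$, say the $i$-th, is removed. As $0\in\conv(\Delta_i)$, we can replace this entry by a point $y\in\Delta_i$ with $\langle z,y\rangle\leq0$. By minimality, $z$ is also the nearest point for the new transversal, which contradicts Observation~\ref{obs:nearest}. So $z=0$, and $T$ is good. The $m^{d+1}=p|X|^{d+1}$ sequences give distinct tuples.
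\end{proof}

Let $X_0,\ldots,X_d$ be finite non-empty sets, not necessarily disjoint. Draw $t$ transversals $T_1,\ldots,T_t$ uniformly and independently, and let $A_i$ be the set of their $i$-th entries. Thus $A_i$ consists of $t$ independent draws from $X_i$. Write $\pi=\pi(X_0,\ldots,X_d)$ for the probability that $A_0,\ldots,A_d$ strictly enclose $0$. The usual count of complete partite subhypergraphs, which goes back to Erd\H{o}s \cite{Erdos}, bounds $\pi$ from below.

\begin{lemma}
\label{lem:jensen}
If a fraction $\beta$ of the transversals of $X_0,\ldots,X_d$ is good, then $\pi\geq\beta^{\,t^{d+1}}$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the probability of strict enclosure when we draw $t$ points from each of $X_0,\ldots,X_{i-1}$ and one point from each of the other sets. Then $\pi_0=\beta$ and $\pi_{d+1}=\pi$. Condition on all draws except the one from $X_i$. If this draw succeeds with probability $u$, then $t$ independent draws all succeed with probability $u^t$. By Jensen's inequality, $\pi_{i+1}=\E[u^t]\geq(\E[u])^t=\pi_i^t$.
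\end{proof}

The main step turns the small enclosing sets $A_i$ into large ones. Its symmetry argument is familiar from leave-one-out bounds for support vectors \cite{Vapnik} and from sampling in geometric optimization \cite{GW}.

\begin{lemma}
\label{lem:sampling}
If $\pi>0$, then there are sets $Y_i\subseteq X_i$ with $|Y_i|\geq\frac{\pi}{2}|X_i|$ that strictly enclose $0$.
\end{lemma}

\begin{proof}
When $A_0,\ldots,A_d$ strictly enclose $0$, define $z_0,\ldots,z_d$ as in Lemma~\ref{lem:normals}. Call $T_s$ \emph{redundant} if deleting it from the list $T_1,\ldots,T_t$ changes none of the $z_j$. By Observation~\ref{obs:nearest}, each $z_j$ is preserved as long as we keep a certain set of at most $d$ members of the list. So at least $t-d(d+1)=t/2$ members are redundant.

Let $\mathcal E$ be the event that the $A_i$ strictly enclose $0$ and $T_t$ is redundant. By symmetry, $\Pr[\mathcal E]\geq\pi/2$. Fix $T_1,\ldots,T_{t-1}$ so that $\mathcal E$ has conditional probability at least $\pi/2$. All choices of $T_t$ for which $\mathcal E$ holds give the same vectors $z_j$, and hence the same corners $K_i$. By Lemma~\ref{lem:normals}, each such $T_t$ is a good transversal of the sets $Y_i=X_i\cap K_i$. Therefore
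\[
\prod_{i=0}^d\frac{|Y_i|}{|X_i|}\geq\frac{\pi}{2},
\]
and every factor is at least $\pi/2$. By Lemma~\ref{lem:corners}, the $Y_i$ strictly enclose $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ED}]
We may assume that $\TD(S,0)\geq1$. Take $X$ from Lemma~\ref{lem:many} and put $X_0=\cdots=X_d=X$. Lemma~\ref{lem:jensen} gives $\pi\geq2c$. Lemma~\ref{lem:sampling} then gives strictly enclosing subsets of $S$, each of size at least $c|X|\geq c\cdot\TD(S,0)$. They are disjoint, and we trim them to the size of the smallest.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The additive term can also be removed. We have $k-\frac d{d+1}\geq\frac k{d+1}$ for $k\geq1$, so the hypotheses of Theorem~\ref{thm:main} imply $\varrho(S,q)\geq\frac{c}{d+1}\TD(S,q)$.

The bound on enclosing depth extends to points that are not in general position. We only need $|S|\geq d+1$, without which the enclosing depth is always $0$.

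\begin{corollary}
\label{cor:degenerate}
If $|S|\geq d+1$, then $\ED(S,q)\geq\frac{c}{2(d+1)}\TD(S,q)$ for every $q\in\R^d$.
\end{corollary}

\begin{proof}
Let $q=0$ and $k=\TD(S,0)\geq1$. Take a maximal family of disjoint $(d+1)$-subsets whose convex hulls contain $0$. It is non-empty, and we call its union $X$. If $|S\setminus X|\geq d+1$, then $|X|\geq k$ as before. Otherwise $|X|\geq|S|/2\geq k/2$.

An arbitrarily small perturbation makes each member of the family good. Indeed, write $0=\sum\lambda_ix_i$ as a convex combination, move the $x_i$ to affinely independent positions and the $\lambda_i$ to positive values with sum $1$, and translate the points so that the combination is $0$ again. A further small perturbation gives a set $X'$ of $|X|$ points with $0$ in general position. Then $\TD(X',0)\geq|X|/(d+1)$, so $\ED(X',0)\geq\frac{ck}{2(d+1)}$. Along some sequence of such perturbations tending to zero, the witnessing sets come from the same subsets of $X$. These subsets witness the bound for $S$, since containing $0$ in the convex hull is a closed condition.
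\end{proof}

\section{A better constant}
\label{sec:constant}

The only large loss in Section~\ref{sec:sampling} occurs in Lemma~\ref{lem:jensen}. If almost all transversals are good, then a union bound can take its place. This leads to the order of magnitude that follows from \cite{FPS}, without the use of cuttings.

\begin{theorem}
\label{thm:constant}
Theorems~\ref{thm:main} and~\ref{thm:ED} and Corollary~\ref{cor:degenerate} hold with $c=2^{-O(d^2\log d)}$.
\end{theorem}

To find sets with almost all transversals good, we follow the pattern of regularity lemmas for bounded VC-dimension \cite{LS,FPS2}. We obtain the partition from an entropy increment, as in \cite{Tao}.

\begin{lemma}
\label{lem:partition}
Let $X\subset\R^d$ be finite and non-empty, and let $0<\eta\leq1$. Then $X$ has a partition into at most $M=(2d^2/\eta^2)^d$ parts with the following property. If $x$ is uniform in $X$ and $x'$ is uniform in the part containing $x$, then $\Pr[x\in H,\ x'\notin H]\leq\eta$ for every open halfspace $H$.
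\end{lemma}

\begin{proof}
For a finite set $L$ of hyperplanes that miss $X$, let $h(L)$ be the entropy of the cell of their arrangement that contains $x$. There are at most $(|L|+1)^d$ cells, so $h(L)\leq d\ln(|L|+1)\leq d\sqrt{|L|}$. As $h$ takes finitely many values, we can choose $L$ to maximize $h(L)-\eta|L|$. Partition $X$ by the cells of $L$. Comparison with the empty set gives $\eta|L|\leq d\sqrt{|L|}$. Hence $|L|\leq d^2/\eta^2$, and there are at most $M$ parts.

Given $H$, shift it so that its boundary misses $X$, without changing $H\cap X$. Let $u$ be the fraction of the part containing $x$ that lies in $H$. Adding the boundary of $H$ to $L$ increases the entropy by
\[
\E\bigl[-u\ln u-(1-u)\ln(1-u)\bigr]\;\geq\;\E[u(1-u)]\;=\;\Pr[x\in H,\ x'\notin H].
\]
By the choice of $L$, this increase is at most $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
It suffices to treat Theorem~\ref{thm:ED}. Take $X$ from Lemma~\ref{lem:many}, put
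\[
\varepsilon=\frac{1}{2t^{d+1}},\qquad\eta=\frac{p\,\varepsilon}{3d(d+1)},
\]
and apply Lemma~\ref{lem:partition}. Draw $d+1$ independent pairs $(x_i,x_i')$ as in that lemma, and let $T=(x_0,\ldots,x_d)$ and $T'=(x_0',\ldots,x_d')$.

Change $T$ into $T'$ one entry at a time. In the step that replaces $x_i$, the other $d$ entries are independent of $(x_i,x_i')$. By \eqref{eq:good}, the tuple can stop being good in this step only if one of $d$ open halfspaces determined by those entries contains $x_i$ but not $x_i'$. Hence
\[
\Pr[T\text{ is good and }T'\text{ is not}]\leq d(d+1)\eta=p\,\varepsilon/3.
\]

Let $X_i$ be the part containing $x_i$, and let $\beta$ be the fraction of good transversals of $X_0,\ldots,X_d$. Given these parts, $T$ and $T'$ are independent uniform transversals. Thus $\E[\beta]\geq p$ and $\E[\beta(1-\beta)]\leq p\,\varepsilon/3$. The outcomes with $\beta<1-\varepsilon$ therefore contribute at most $p/3$ to $\E[\beta]$. The outcomes in which some $X_i$ has fewer than $\frac{p|X|}{3(d+1)M}$ points have probability at most $p/3$. So some outcome is of neither type, and we fix its parts $X_0,\ldots,X_d$.

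Now draw $t$ points from each $X_i$. Each of the $t^{d+1}$ resulting transversals is uniformly distributed, so it fails to be good with probability at most $\varepsilon$. Hence $\pi(X_0,\ldots,X_d)\geq\frac12$, and Lemma~\ref{lem:sampling} gives
\[
\ED(S,0)\geq\frac14\min_i|X_i|\geq\frac{p}{12(d+1)M}\TD(S,0).
\]
Both $1/p$ and $1/\eta$ are $2^{O(d\log d)}$, so $M=2^{O(d^2\log d)}$ and the claim follows.
\end{proof}

\section{Conclusion}

Both lower bounds in Schnider's theorem come from one fact: enclosing sets are certified by $d+1$ nearest points, each determined by at most $d$ data points. For central depth measures, this certificate leaves $q$ as the only candidate for a deep point once $q$ is added to the enclosing sets. For enclosing depth, a certificate computed from a small sample is valid for a constant fraction of the points sampled from.

Lemmas~\ref{lem:jensen} and~\ref{lem:sampling} allow the sets $X_i$ to be different, so they also replace the extraction step in Pach's selection theorem \cite{Pach}. We do not know whether the factor $2^{-O(d^2\log d)}$ can be improved to $2^{-O(d\log d)}$.

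\begin{thebibliography}{99}

\bibitem{Barany}
Imre B\'ar\'any.
\newblock A generalization of Carath\'eodory's theorem.
\newblock {\em Discrete Mathematics}, 40:141--152, 1982.

\bibitem{BV}
Imre B\'ar\'any and Pavel Valtr.
\newblock A positive fraction Erd\H{o}s--Szekeres theorem.
\newblock {\em Discrete \& Computational Geometry}, 19(3):335--342, 1998.

\bibitem{Erdos}
Paul Erd\H{o}s.
\newblock On extremal problems of graphs and generalized graphs.
\newblock {\em Israel Journal of Mathematics}, 2:183--190, 1964.

\bibitem{FHL}
Ruy Fabila-Monroy, Benedikt Hahn, and Jes\'us Lea\~nos.
\newblock Blow-ups of order types of positive density.
\newblock arXiv:2606.07806, 2026.

\bibitem{FH}
Ruy Fabila-Monroy and Clemens Huemer.
\newblock Carath\'eodory's theorem in depth.
\newblock {\em Discrete \& Computational Geometry}, 58(1):51--66, 2017.

\bibitem{FPS}
Jacob Fox, J\'anos Pach, and Andrew Suk.
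\newblock A polynomial regularity lemma for semialgebraic hypergraphs and its applications in geometry and property testing.
\newblock {\em SIAM Journal on Computing}, 45(6):2199--2223, 2016.

\bibitem{FPS2}
Jacob Fox, J\'anos Pach, and Andrew Suk.
\newblock Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension.
\newblock {\em Discrete \& Computational Geometry}, 61:809--829, 2019.

\bibitem{GW}
Bernd G\"artner and Emo Welzl.
\newblock A simple sampling lemma: analysis and applications in geometric optimization.
\newblock {\em Discrete \& Computational Geometry}, 25:569--590, 2001.

\bibitem{KKPPT}
Roman Karasev, Jan Kyn\v{c}l, Pavel Pat\'ak, Zuzana Pat\'akov\'a, and Martin Tancer.
\newblock Bounds for Pach's selection theorem and for the minimum solid angle in a simplex.
\newblock {\em Discrete \& Computational Geometry}, 54:610--636, 2015.

\bibitem{LS}
L\'aszl\'o Lov\'asz and Bal\'azs Szegedy.
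\newblock Regularity partitions and the topology of graphons.
\newblock In {\em An Irregular Mind}, pages 415--446. Springer, 2010.

\bibitem{Pach}
J\'anos Pach.
\newblock A Tverberg-type result on multicolored simplices.
\newblock {\em Computational Geometry}, 10(2):71--76, 1998.

\bibitem{Schnider}
Patrick Schnider.
\newblock Enclosing depth and other depth measures.
\newblock arXiv:2103.08421. Conference version in {\em ISAAC 2021}, LIPIcs 212, pages 10:1--10:15.

\bibitem{Tao}
Terence Tao.
\newblock Szemer\'edi's regularity lemma revisited.
\newblock {\em Contributions to Discrete Mathematics}, 1(1):8--28, 2006.

\bibitem{Vapnik}
Vladimir N. Vapnik.
\newblock {\em Statistical Learning Theory}.
\newblock Wiley, 1998.

\end{thebibliography}

\end{document}
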